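# The optimal rate of convergence for the two-size Wright–Fisher model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alsmeyer, Cordero and Dopmeyer proved that the two-size Wright–Fisher model with resource budget $R$ converges to a diffusion, but gave no rate. Under their hypotheses we show that the Wasserstein error is $O(R^{-1}+\varepsilon_R)$, where $\varepsilon_R$ is the error in the selection–mutation term, and that this order is optimal. The bound needs no arithmetic condition on the sizes, although the generator error can be nearly as large as $R^{-1/2}$. It is uniform in time when mutation persists in the limit or is absent altogether. We also extend the convergence theorem to finitely many types with random costs.

## 1. Introduction

### The model

Fix $\vartheta\in(0,1]$ and put $\kappa=1-\vartheta$. Small individuals cost $\vartheta$, large ones cost $1$, and each generation has a real budget $R\ge1$. If the current proportion of small individuals is $x$, offspring are drawn independently, each small with probability $\rho_R(x)$, until their total cost is at least $R$. The last offspring is kept. Let $X_n^R$ be the proportion of small individuals in generation $n$. For $\vartheta=1$ and integer $R$ this is the classical Wright–Fisher chain.

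Let $\rho:[0,1]\to\mathbb R$ be Lipschitz with $\rho(0)\ge0\ge\rho(1)$, and let $X$ solve
$$dX_t=\big(\rho(X_t)-\kappa X_t(1-X_t)\big)dt+\sqrt{X_t(1-X_t)(1-\kappa X_t)}\,dB_t .$$
Set
$$\varepsilon_R=\sup_x\big|R(\rho_R(x)-x)-\rho(x)\big|.$$

### Previous results

The model was introduced by González Casanova, Miró Pina and Pardo [GMP]. The best result I know is [ACD, Theorem 2.1]: if $\varepsilon_R\to0$ and $X_0^R\to x_0$, then $(X^R_{\lfloor Rt\rfloor})_{t\ge0}$ converges in distribution to $X$. Its proof uses a non-quantitative uniform renewal theorem. It gives no rate and does not address the long-time behaviour of the finite model. Later work [GY] obtains spatial limits with the same noise coefficient from different models.

Rates are known when all individuals have the same size. Ethier and Norman [EN] proved an $O(1/R)$ bound, uniform in time, for smooth test functions, with mutation and without selection. There are related bounds for several neutral alleles [CXXZ], for neutral stationary laws [GRR, BG], and for the Moran model with selection [GGP].

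### New results

Write $W(U,V)=\sup\{|Ef(U)-Ef(V)|:\operatorname{Lip}f\le1\}$ for the Wasserstein distance, and use the same notation for laws.

**Theorem 1.**

(i) For every $T$ there is $C=C(\vartheta,\rho,T)$ such that, for all $R\ge1$, all $\rho_R$ and all $n\le RT$,
$$W(X_n^R,X_{n/R})\le C\big(R^{-1}+\varepsilon_R+W(X_0^R,X_0)\big).$$

(ii) The bound holds for all $n\ge0$, with $C=C(\vartheta,\rho)$, in each of these cases:

- (a) $\rho(0)>0$ or $\rho(1)<0$;
- (b) $\rho(0)=\rho(1)=0$, $\rho_R(0)=0$ and $\rho_R(1)=1$.

(iii) Let $X_0^R=X_0=x_0\in(0,1)$ and $t>0$. There are $c,C>0$ such that, for all $R$ and $\rho_R$,
$$cR^{-1}\le W(X^R_{\lfloor Rt\rfloor},X_t)\le C(R^{-1}+\varepsilon_R).$$
If $\rho_R(x)=x+R^{-1}(\rho(x)+\varepsilon x(1-x))$ with $\varepsilon\in[0,1]$ and $R\ge1+\operatorname{Lip}\rho$, then the distance is at least $c(R^{-1}+\varepsilon_R)$.

Letting $n\to\infty$ in (ii) gives two consequences. In case (a), every stationary law of the chain is within $C(R^{-1}+\varepsilon_R)$ of that of the diffusion. In case (b), the same bound holds for the fixation probabilities.

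Both the drift and the test functions are merely Lipschitz, and there is no logarithmic loss. To my knowledge, Theorem 1 is new even for $\vartheta=1$.

The rate is better than a uniform bound on the generator error can give.

**Proposition 2.** Let $\rho_R(x)=x$ and
$$\operatorname{err}(R)=\sup_x\big|R\,E_x[X_1^R-x]+\kappa x(1-x)\big|.$$
Then $\operatorname{err}(R)=O(R^{-1/2})$. If $\vartheta$ is a Liouville number, then $\operatorname{err}(R)$ is not $O(R^{-1/2-\epsilon})$ for any $\epsilon>0$.

In particular, the remainder $O(R^{-1})$ stated in Proposition 4.1 of the arXiv version of [ACD] fails for some $\vartheta$. Their convergence theorem needs only $o(1)$ and is unaffected.

Finally, allow $d$ types. Given the vector $x$ of proportions, an offspring has type $i$ with probability $\rho_R(x)_i$. Its cost is then drawn from a fixed law with mean $c_i$ and compact support in $(0,\infty)$. Put $\bar c(x)=\sum_ic_ix_i$.

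**Theorem 3.** Suppose that $R(\rho_R(x)-x)$ converges uniformly on the simplex to a Lipschitz function $\rho$, and that $X_0^R$ converges in law. Then $(X^R_{\lfloor Rt\rfloor})_{t\ge0}$ converges in distribution to the Feller diffusion with generator
$$\mathcal G=\frac{\bar c(x)}2\sum_{i,j}x_i(\mathbf 1_{i=j}-x_j)\partial_i\partial_j+\sum_i\big(x_i(c_i-\bar c(x))+\rho_i(x)\big)\partial_i .$$

The theorem of [ACD] is the case of two types with deterministic costs. We do not claim the sharp rate in the setting of Theorem 3.

### Method

We measure frequencies by resources used. Differentiating the likelihood, a classical device of sequential analysis, then replaces renewal theory. It shows that the arithmetic part of the drift error is a derivative of a small bounded function, which the diffusion averages out.

We compare the two semigroups by Lindeberg–Trotter telescoping. A recursive estimate, in the spirit of Bolthausen [Bo], removes the logarithm that this method usually loses.

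## 2. Preliminaries

Put $\delta=1/R$ and $\eta=\delta+\varepsilon_R$. We write $\|\cdot\|$ for the supremum norm and the corresponding operator norm, and $\|\cdot\|_r$ for the $L^r$ norm of a random variable. Since $W\le1$, we may assume $\eta\le1$ when proving upper bounds. We also assume $T\ge1$.

**Reduction to smooth drift.** Replace $\rho$ by a Bernstein polynomial within $\delta$ of it. This preserves $\rho(0)$ and $\rho(1)$, does not increase $\operatorname{Lip}\rho$, and at most doubles $\eta$. By the Yamada–Watanabe estimate, it changes $X_t$ by $O(\delta)$ in $L^1$ for $t\le T$.

In Sections 2–5 we therefore take $\rho$ smooth. *The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ there depend only on $\vartheta$, $T$, $\rho(0)$, $\rho(1)$ and an upper bound for $\operatorname{Lip}\rho$.*

**The resource coordinate.** The map $\psi(x)=\vartheta x/(1-\kappa x)$ is a diffeomorphism of $[0,1]$, so it suffices to compare $Z_n^R=\psi(X_n^R)$ with $Z_t=\psi(X_t)$. By Itô's formula, $Z$ has generator
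$$L=\tfrac12a\,\partial^2+b\,\partial,\qquad a(z)=z(1-z)(\vartheta+\kappa z),\qquad b=(\psi'\rho)\circ\psi^{-1}.$$
Let $Q_t$ be its semigroup, and let $P$ be the transition operator of $Z^R$. Let $b_0$ be the affine function agreeing with $b$ at $0$ and $1$. Then $b=b_0+\beta a$ with $\beta$ smooth and $\|\beta\|\lesssim1$.

**Local scales.** Define
$$\ell_t(z)=\sqrt{t^2+ta(z)},\qquad h=\ell_\delta .$$
Then $\delta\le h\lesssim\sqrt\delta$, and $\ell_{k\delta}\ge\sqrt k\,h$ for $k\ge1$. Concavity of $z(1-z)$ gives $a((1-\lambda)z+\lambda w)\ge\vartheta(1-\lambda)a(z)$ for $\lambda\in[0,1]$. Hence
$$\Big|\int_z^w\frac{w-s}{a(s)}\,ds\Big|\lesssim\frac{(w-z)^2}{a(z)},\qquad \Big|\int_z^w\frac{ds}{\ell_t(s)}\Big|\lesssim\frac{|w-z|}{\ell_t(z)}.\tag{1}$$

**Quoted results.** Besides standard stochastic calculus and semigroup theory, Theorem 1 uses the following two facts.

**(A)** Let $c\in C^\infty[0,1]$ with $c(0)\ge0\ge c(1)$. The closure of $G_c=\frac12a\partial^2+c\partial$, defined on $C^2[0,1]$, generates an analytic semigroup on $C[0,1]$ [M, AM]. If $f\in C^\infty[0,1]$, then $e^{tG_c}f(z)$ is smooth on $[0,\infty)\times[0,1]$ [E, EM].

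**(B)** If $V=np(1-p)>0$ and $\Phi$ is the standard normal distribution function, then
$$\big|\mathbb P(\mathrm{Bin}(n,p)\le np+x\sqrt V)-\Phi(x)\big|\le C(V^{-1/2}+V^{-3/2})(1+|x|)^{-5}$$
with $C$ absolute. This is the non-uniform Berry–Esseen inequality with five moments [P, Chapter V].

## 3. Regularity of the diffusion

Put $\gamma=b+a'/2$ and $A=\frac12a\partial^2+\gamma\partial$, so that $(Lu)'=(A+b')u'$. Since $a'(0)=\vartheta$ and $a'(1)=-1$, there is $z_0\in(0,\frac12)$ with $z_0\gtrsim1$ such that $\gamma\ge\vartheta/4$ on $[0,z_0]$ and $\gamma\le-\vartheta/4$ on $[1-z_0,1]$.

We use the following maximum principle and its mirror image at $1$. For $y\in C^1$ and $z\le z_0$,
$$\max_{[0,z]}|y|\le\frac4\vartheta\max_{[0,z]}\big|\tfrac12ay'+\gamma y\big|.\tag{2}$$
It holds because $ayy'\ge0$ at a point where $|y|$ attains its maximum over $[0,z]$.

**Lemma 4.** If $g\in C^2[0,1]$, $0<t\le T$ and $\|g\|+t\|Ag\|\le M$, then $|g'|\lesssim M/\ell_t$ and $|ag''|\lesssim M/t$.

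*Proof.* By (2), $|g'|\lesssim M/t$ on the two end intervals. Between them $a\gtrsim1$, and Gronwall's inequality gives the same bound. Thus $\|g'\|+\|ag''\|\lesssim M/t$.

Now let $0<z\le\frac12$, the other case being symmetric, and put $r=\frac12\sqrt{ta(z)/T}\le\frac14$. On $[z,z+r]$ we have $a\gtrsim a(z)$, so Taylor's formula gives
$$|g'(z)|\lesssim \frac Mr+\frac{rM}{ta(z)}\lesssim \frac M{\sqrt{ta(z)}}.\qquad\square$$

**Lemma 5.** For $0<t\le T$ we have $\|LQ_t\|\lesssim1/t$. Let $f$ be smooth with $\|f'\|\le1$, and put $v_t=(Q_tf)'$ and $q_t=av_t''$. Then
$$\|\partial_t^jv_t\|\lesssim t^{-j}\ \ (j=0,1,2),\qquad |v_t'|\lesssim\frac1{\ell_t},\qquad\|LQ_tf\|\lesssim t^{-1/2},\tag{3}$$
$$|q_t|\lesssim1+\frac a{\ell_t^2},\tag{4}$$
$$|q_t(w)-q_t(z)|\lesssim1+\frac{|w-z|}{t\,\ell_t(z)},\qquad |v_t'(w)-v_t'(z)|\lesssim1+\frac{|w-z|}{t^2}.\tag{5}$$

*Proof.* Let $c$ be $b_0$ or $b_0+a'/2$. For $u\in C^2$, the function $H=\frac12au'+(c-\frac12a')u$ satisfies $H'=G_cu+(c'-\frac12a'')u$. By integration by parts, its integral over any interval is $O(\|u\|)$. Comparing $H$ with its mean over an interval of length $\epsilon\le1$ gives
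$$\|au'\|\le2\epsilon\|G_cu\|+C\epsilon^{-1}\|u\|.$$

The operators $L$ and $A+b'$ are obtained from these two fixed operators $G_c$ by adding $\beta a\partial$ and $\beta a\partial+b'$, respectively. By (A), the last inequality and a Neumann series, their resolvents are $O(1/|\lambda|)$ on a half-plane $\operatorname{Re}\lambda\ge\lambda_0$, with $\lambda_0\lesssim1$. So both generate analytic semigroups with uniform constants. Since $\partial_tv_t=(A+b')v_t$, this proves $\|LQ_t\|\lesssim1/t$ and the first bound in (3).

Put $g=\partial_tv_t$. Lemma 4, applied to $v_t$ and to $g$, gives
$$|v_t'|\lesssim1/\ell_t,\qquad|q_t|\lesssim1/t,\qquad|g'|\lesssim1/(t\ell_t).$$
As $LQ_tf=\frac12av_t'+bv_t$, the rest of (3) follows. The equation for $v_t$ also gives
$$\hat q:=2g-2\gamma v_t'=q_t+O(1).\tag{6}$$

On $[0,z_0]$ put $y=v_t'-g/\gamma$. Then $q_t=-2\gamma y+O(1)$ and $ay'=q_t+O(a/t^2)$. Hence $\frac12ay'+\gamma y=O(1+a/t^2)$, and (2) gives $|q_t|\lesssim1+a/t^2$ there. The same holds on $[1-z_0,1]$. Together with $|q_t|\lesssim1/t$, this proves (4).

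On the interval $\{z(1-z)\ge t^2\}$ we have $t\ell_t\lesssim a$. There (4) gives $|v_t''|\lesssim1/(t\ell_t)$, and so $|\hat q'|\lesssim1/(t\ell_t)$. Outside this interval $\hat q=O(1)$. Now (1) and (6) give the first bound in (5).

For the second bound, use $v_t'=(g-q_t/2)/\gamma+O(1)$ on the two end intervals and $|v_t''|\lesssim1/t$ between them. $\square$

## 4. One generation

Consider a generation drawn with sampling probability $p$. Put $y=\psi(p)$ and $e_y=\vartheta+\kappa y$, so that $p=y/e_y$ and $1-p=\vartheta(1-y)/e_y$. Let $I$ and $J$ count the small and large offspring, and define
$$S=\vartheta I+J\in[R,R+1),\qquad Y=\frac{\vartheta I}S,\qquad N=S(Y-y),\qquad m(y)=E[S-R].$$
The new resource coordinate is $Y$, and $0\le m\le1$.

Each of the finitely many possible sequences of offspring has probability $p^I(1-p)^J$. Its logarithmic derivative in $y$ is $N/a(y)$. So for any function $G$ of the sequence and of $y$, differentiable in $y$,
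$$a\,\partial_yE[G]=E[GN]+a\,E[\partial_yG].$$
Note that $\partial_yN=-S$. Taking $G=1$, $S-R$, $N$ and $N^2$ in turn gives
$$EN=0,\quad E[(S-R)N]=am',\quad EN^2=a(R+m),\quad EN^3=aa'(R+m)+3a^2m'.$$
Taking $G=(S-R)N$ gives $a(am')'=E[(S-R)N^2]-aE[(S-R)S]$. Therefore
$$|am'|\le\sqrt{(R+1)a},\qquad|(am')'|\le R+1.\tag{7}$$

The variable $N$ is a random walk stopped after at most $\lceil R/\vartheta\rceil$ steps. Its steps are centred, bounded by $1$, and have variance $\vartheta y(1-y)\le a(y)$. Doob's and Rosenthal's inequalities give $\delta\|N\|_6\lesssim h(y)$. Since $1/S=\delta-\delta^2(S-R)+O(\delta^3)$, we obtain, with all functions evaluated at $y$,
$$\begin{aligned}E(Y-y)&=-\delta^2am'+O(\delta^2h),\\ E(Y-y)^2&=\delta a+O(\delta h^2),\\ E(Y-y)^3&=\delta^2aa'+O(\delta h^3).\end{aligned}\tag{8}$$

For the chain started at $z$ we have
$$y=\psi(\rho_R(\psi^{-1}(z)))=z+\delta b(z)+O(\delta\eta),$$
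so $h(y)\asymp h(z)$. Let $\Delta=Z_1^R-z$. Recentring (8) and using (7), we get $\|\Delta\|_6\lesssim h(z)$ and, with all functions now evaluated at $z$,
$$\begin{aligned}E\Delta&=\delta b-\delta^2am'+O(\delta\eta),\\ E\Delta^2&=\delta a+\delta^2(a'b+b^2)+O(\eta h^2),\\ E\Delta^3&=\delta^2(aa'+3ab)+O(\eta h^3+\delta^3).\end{aligned}\tag{9}$$
These estimates do not use the smoothness of $\rho$.

**Lemma 6.** Let $d_j(z)=E_z(Z_1^R-z)^j-E_z(Z_\delta-z)^j$. Then
$$d_1=\delta^2a\omega'+O(\delta\eta),\quad d_2=\tfrac12\delta^2a'b+O(\eta h^2),\quad d_3=-\tfrac12\delta^2aa'+O(\eta h^3+\delta^3),$$
where $\omega$ is a smooth function satisfying
$$|\omega|\lesssim1,\qquad|a\omega'|\lesssim\sqrt{a/\delta},\qquad|(a\omega')'|\lesssim1/\delta.\tag{10}$$

*Proof.* Put $\Delta_s=Z_s-z$ for $s\le\delta$. By the Burkholder–Davis–Gundy inequality, $M=\|\sup_{s\le\delta}|\Delta_s|\|_6$ satisfies $M\lesssim\delta+\sqrt{\delta(a(z)+M)}$. Thus $M\lesssim h$, and $E\Delta_s=sb+O(\delta h)$. Itô's formula now gives
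$$E\Delta_s^2=\int_0^sE[a(Z_r)+2\Delta_rb(Z_r)]\,dr=sa+s^2(\tfrac12a'b+b^2)+O(\delta h^2),$$
$$E\Delta_\delta^3=3\int_0^\delta E[\Delta_ra(Z_r)+\Delta_r^2b(Z_r)]\,dr=\tfrac32\delta^2(aa'+2ab)+O(\delta h^3+\delta^3).$$
Subtracting these from (9) gives $d_2$ and $d_3$.

For $d_1$, put $\Theta=\delta^{-2}\int_0^\delta(\delta-s)Q_sb\,ds$. Then
$$E\Delta_\delta=\int_0^\delta Q_sb\,ds=\delta b+\delta^2L\Theta.$$
By (3) and this identity, $\|\Theta'\|\lesssim1$ and $\|(L\Theta)'\|\lesssim1/\delta$. Lemma 4 with $t=\delta$ shows that $\Theta'$ satisfies (10). By (7), so does $m$. Since $L\Theta=\frac12a\Theta''+O(1)$, we may take $\omega=-m-\Theta'/2$. $\square$

**Lemma 7.** Fix $z$. If $\phi\in C^1[0,1]$ and $|\phi'(w)|\le(1+|w-z|/h(z))^3$ for all $w$, then $|(P-Q_\delta)\phi(z)|\lesssim\delta$.

*Proof.* Extend $\phi$ continuously by constants to $\mathbb R$. If $\|U-z\|_6+\|U'-z\|_6\lesssim h$, then Cauchy–Schwarz gives
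$$|E\phi(U)-E\phi(U')|\lesssim\|U-U'\|_2.\tag{11}$$
We compare both kernels with $\Gamma=z+\sqrt{a(z)}B_\delta$.

For the diffusion and $s\le\delta$,
$$E\big(\sqrt{a(Z_s)}-\sqrt{a(z)}\big)^2\lesssim\min(h,h^2/a)\lesssim\delta.$$
So $\|Z_\delta-\Gamma\|_2\lesssim\delta$, and (11) applies.

For the chain, let $y$ be as above. If $a(y)\le\delta$, then $h\asymp\delta$ and (11) suffices, under any coupling. Otherwise put $\sigma=\sqrt{\delta a(y)}$, so that $\sigma\asymp h$ and $\delta<\sigma\le\sqrt\delta$. By (11), at a cost $O(\delta)$ we may replace $Y$ by $U=\delta\vartheta I$, and $\Gamma$ by a normal variable with mean $y$ and variance $\sigma^2$.

Fix $w\in[0,1]$, and put $i=\lfloor Rw/\vartheta\rfloor$ and $n=\lceil R+\kappa i\rceil$. If the $(i+1)$-th small offspring appears at draw $k$, the cost incurred before it is $k-1-\kappa i$. It therefore belongs to the generation exactly when $k\le n$. Hence
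$$\mathbb P(U>w)=\mathbb P(\mathrm{Bin}(n,p)>i).$$
Since $n=Re_w/\vartheta+O(1)$,
$$i-np=\frac{R(w-y)}{e_y}+O(1),\qquad np(1-p)=\frac{R^2\sigma^2e_w}{e_y^3}(1+O(\delta))\asymp\frac{\sigma^2}{\delta^2}.$$
Put $\xi=(w-y)/\sigma$. It follows that
$$\frac{i-np}{\sqrt{np(1-p)}}=\lambda\xi+O(\delta/\sigma),$$
where $\lambda\asymp1$ and $|\lambda-1|\lesssim|w-y|+\delta\lesssim(\delta/\sigma)(1+|\xi|)$. By (B) and the decay of $\Phi'$,
$$|\mathbb P(U\le w)-\Phi(\xi)|\lesssim\frac\delta\sigma(1+|\xi|)^{-5}.$$
Multiplying by $|\phi'(w)|\lesssim(1+|\xi|)^3$ and integrating over $w$ gives $O(\delta)$. $\square$

## 5. Proof of Theorem 1(i)

Fix a smooth $f$ with $\|f'\|\le1$; such functions determine $W$. With $v_t$ and $q_t$ as in Lemma 5, put
$$F_t=a'\big(\tfrac14bv_t'-\tfrac1{12}q_t\big).$$

**Lemma 8.** For $k\ge1$ and $t=k\delta\le T$,
$$(P-Q_\delta)Q_tf=\delta^2(a\omega'v_t+F_t)+O\big(\delta\eta\,t^{-1/2}+\delta k^{-3/2}\big).$$

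*Proof.* Fix $z$ and put $\xi=|w-z|/h(z)$.

*Case $a(z)\ge\delta$.* Here $h^2\le2\delta a\le2a^2$. Let $r$ be $Q_tf$ minus its cubic Taylor polynomial at $z$, so that
$$r'(w)=\int_z^w(w-s)\big(v_t''(s)-v_t''(z)\big)ds.$$
For $s$ between $z$ and $w$, (4) and (5) give
$$\begin{aligned}a(s)|v_t''(s)-v_t''(z)|&\le|q_t(s)-q_t(z)|+|a(s)-a(z)|\,|v_t''(z)|\\&\lesssim1+\frac{|w-z|}{a(z)}+\frac{|w-z|}{t\ell_t(z)}\lesssim(1+\xi)\Big(1+\frac1{t\sqrt k}\Big).\end{aligned}$$
By (1), $|r'(w)|\lesssim(1+\xi)^3(\delta+k^{-3/2})$. Lemma 7 then bounds $(P-Q_\delta)r(z)$ by $O(\delta^2+\delta k^{-3/2})$.

The Taylor polynomial contributes $d_1v_t+\frac12d_2v_t'+\frac16d_3v_t''$. By Lemma 6, (3) and (4), this is the stated main term, up to an error of order
$$\delta\eta+\frac{\eta h^2}{\ell_t}+(\eta h^3+\delta^3)\Big(\frac1a+\frac1{\ell_t^2}\Big)\lesssim\delta\eta\,t^{-1/2}+\delta k^{-2}.$$

*Case $a(z)<\delta$.* Here $h\asymp\delta$, and we subtract only the quadratic Taylor polynomial. By (5), the remainder satisfies $|r'(w)|\lesssim\delta\xi+k^{-2}\xi^2$, so Lemma 7 applies again. The terms $d_1$ and $d_2$ are treated as before. The part of $\delta^2F_t$ containing $q_t$ is $O(\delta^2+\delta k^{-2})$ by (4), so it is absorbed in the error. $\square$

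Start both processes at the same point. Let $\nu_j$ and $\pi_j$ be the laws of $Z_j^R$ and $Z_{j\delta}$, and put
$$\mathcal E_n=R\max_{j\le n}W(\nu_j,\pi_j).$$
For $n\le RT$, telescoping gives
$$\nu_nf-\pi_nf=\sum_{k=0}^{n-1}\nu_{n-1-k}(P-Q_\delta)Q_{k\delta}f.$$
The terms $k=0$ and $k=n-1$ are $O(\delta)$ by Lemma 7 and (3). For the other terms write $j=n-1-k$, $s=j\delta$ and $t=k\delta$, and apply Lemma 8. Its errors sum to $O(\eta)$. Three sums remain.

**Step 1: the term $a\omega'v_t$.** By (3) and (10), this function has Lipschitz constant $O(1/\delta)$. Hence
$$|(\nu_j-\pi_j)(a\omega'v_t)|\lesssim\mathcal E_j.$$
Put $\Psi(z)=\int_0^z\omega v_t$. Then $\|\Psi'\|\lesssim1$ and
$$a\omega'v_t=2L\Psi-a\omega v_t'-2b\omega v_t.$$
Applying (3) to $\Psi$ as well as to $f$ gives $|\pi_j(a\omega'v_t)|\lesssim s^{-1/2}+t^{-1/2}$. Therefore
$$\delta^2\sum_k|\nu_j(a\omega'v_t)|\lesssim\delta+\delta^2\sum_{j<n}\mathcal E_j.$$

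**Step 2: the term $(\nu_j-\pi_j)F_t$.** By Lemma 5, $\|F_t\|\lesssim1/t$ and $|F_t(w)-F_t(z)|\lesssim1+|w-z|/t^2$. An optimal coupling of $\nu_j$ and $\pi_j$ gives
$$\delta^2|(\nu_j-\pi_j)F_t|\lesssim\delta^2+\delta\min\Big(\frac1k,\frac{\mathcal E_n}{k^2}\Big)\le\delta^2+\delta\sqrt{\mathcal E_n}\,k^{-3/2}.$$
The sum over $k$ is $O(\delta+\delta\sqrt{\mathcal E_n})$.

**Step 3: the term $\pi_jF_t$.** We claim that $\delta^2\sum_k\pi_jF_t=O(\delta)$. Put $K=\lfloor(n-1)/2\rfloor$. The terms with $k>K$ contribute $O(\delta)$, because $\|F_t\|\lesssim1/t$.

Let $\alpha_1=\frac56b_0$ and $\alpha_2=-\frac16a'-\frac56b_0$. Expanding, and using $\partial_tv_t=(A+b')v_t$, we find
$$\alpha_1\partial_tv_t+L(\alpha_2v_t)=-\tfrac1{12}a'q_t+a'\big(\tfrac5{12}b_0-\tfrac16b\big)v_t'+O(1+a|v_t'|).$$
Since $b-b_0=O(a)$ and $a|v_t'|\lesssim t^{-1/2}$, this says
$$F_t=\alpha_1\partial_tv_t+L(\alpha_2v_t)+O(t^{-1/2}).$$
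The last term contributes $O(\delta)$. For $k\le K$ we have $j\ge K$, so $\|Q_sL(\alpha_2v_t)\|\lesssim1/(K\delta)$. Thus the middle term also contributes $O(\delta)$.

By (3), $\delta\,\partial_tv_t=v_{t+\delta}-v_t+O(k^{-2})$. So the first term contributes
$$\delta\sum_{k=1}^K\pi_{n-1-k}\big(\alpha_1(v_{(k+1)\delta}-v_{k\delta})\big)+O(\delta).$$
Sum by parts. There are two bounded boundary terms and $K-1$ further terms. Each of the latter is $O(1/K)$, because $\|Q_{s+\delta}-Q_s\|\lesssim\delta/s$. This proves the claim.

**Conclusion.** Combining the three steps and taking suprema gives
$$\mathcal E_n\le C\Big(R\eta+\sqrt{\mathcal E_n}+\delta\sum_{j<n}\mathcal E_j\Big).$$
Since $C\sqrt{\mathcal E_n}\le(\mathcal E_n+C^2)/2$ and $R\eta\ge1$, the square root can be absorbed. The discrete Gronwall inequality then gives $\mathcal E_n\lesssim R\eta$, uniformly in the starting point.

General initial laws are handled by the triangle inequality and the bound $\operatorname{Lip}(Q_tf)\lesssim\operatorname{Lip}f$. $\square$

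## 6. Proof of Theorem 1(ii)

We return to the original Lipschitz function $\rho$. Constants now depend only on $\vartheta$ and $\rho$. We use a change of metric of the kind employed by Chen and Wang [CW].

**Lemma 9.** For all $t\ge0$ we have $\operatorname{Lip}(Q_tf)\le Ce^{-\lambda t}\operatorname{Lip}f$, with $\lambda>0$ in case (a) and $\lambda=0$ in case (b).

*Proof.* Let $M(z)=\exp\int_{1/2}^z2b/a$. Up to positive constants, $M$ is asymptotic to $z^{2b(0)/\vartheta}$ at $0$ and to $(1-z)^{-2b(1)}$ at $1$.

In case (b), define $\chi$ by $\chi'=1/M$. Then $L\chi=0$.

In case (a), suppose $b(1)<0$; the other possibility is symmetric. If $b(0)=0$, put $\bar z=0$. Otherwise let $\bar z$ be the mean of the probability density proportional to $M/a$. Define
$$\chi'(z)=\frac2{M(z)}\int_z^1(x-\bar z)\frac{M(x)}{a(x)}\,dx.$$
Then $L\chi=\bar z-z$ and $\chi'>0$ on $(0,1)$. At $1$, the limit of $\chi'$ is $(1-\bar z)/|b(1)|$. At $0$, it is $\bar z/b(0)$ if $b(0)>0$, and a finite positive number otherwise.

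In both cases $\chi'\asymp1$, and $a\chi''\to0$ at the endpoints. Dynkin's formula therefore holds for $\chi$: apply it to $\chi(\epsilon+(1-2\epsilon)z)$ and use bounded convergence.

Two solutions $Z\ge\tilde Z$ driven by the same Brownian motion remain ordered. So
$$D(t)=E[\chi(Z_t)-\chi(\tilde Z_t)]\asymp E|Z_t-\tilde Z_t|.$$
In case (a), $D'=-E|Z_t-\tilde Z_t|\le-\lambda D$ for some $\lambda>0$. In case (b), $D'=0$. $\square$

**Lemma 10.** In case (b), if $\eta$ is small enough, the expected absorption time of the chain is $O(R)$, uniformly in the starting point.

*Proof.* From generation $1$ on, every unabsorbed state satisfies $\min(z,1-z)\ge\vartheta\delta/2$. Take such a state with $z\le\frac12$; the other half is symmetric. Here $|b(z)|\lesssim z$ and $h^2\asymp\delta z$. For small $\eta$, the estimates (7), (9) and $\|\Delta\|_6\lesssim h$ give
$$|E\Delta|\lesssim\delta(z+\sqrt\eta),\qquad E\Delta^2\asymp\delta z,\qquad E\Delta^4\lesssim(\delta z)^2.$$
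Hölder's inequality then gives $E|\Delta|\gtrsim\sqrt{\delta z}$.

Put $D=\sqrt{z+\Delta}-\sqrt z$. By Cauchy–Schwarz, $(E|\Delta|)^2\lesssim z\,ED^2$, so $ED^2\ge c\delta$. From $2\sqrt z\,ED=E\Delta-ED^2$ we get $ED\le C\delta$ for small $\eta$. Also $|D|\le|\Delta|/\sqrt z$, so $E|D|^3\lesssim\delta^{3/2}$.

Let $V(z)=1-\exp(-\Lambda\sqrt{\min(z,1-z)})$. Since $1-e^{-x}\le x-x^2/2+x^3/6$ for all real $x$,
$$PV(z)-V(z)\le e^{-\Lambda\sqrt z}\,\delta\big(C\Lambda-\tfrac c2\Lambda^2+C\Lambda^3\sqrt\delta\big).$$
Choose $\Lambda$ large and then $\eta$ small. The right side is then at most $-c'\delta$ with $c'>0$. As $0\le V\le1$, optional stopping proves the lemma. $\square$

To prove (ii), we may assume that $\eta$ is small, because $W\le1$. Put $n_0=\lceil R\rceil$ and write $n=r+Jn_0$ with $1\le r\le n_0$. Then
$$P^n-Q_{n\delta}=(P^r-Q_{r\delta})Q_{Jn_0\delta}+\sum_{j=0}^{J-1}P^{r+jn_0}(P^{n_0}-Q_{n_0\delta})Q_{(J-1-j)n_0\delta}.$$
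Apply this to a $1$-Lipschitz function, and use Lemma 9 together with part (i) for $T=2$.

In case (a), the terms are bounded by a geometric series with sum $O(\eta)$.

In case (b), $(P^{n_0}-Q_{n_0\delta})g$ vanishes at $0$ and $1$ for every $g$. The $j$-th term is therefore at most $C\eta\,\mathbb P(0<Z^R_{r+jn_0}<1)$. By Lemma 10 these probabilities have a bounded sum.

In both cases Lemma 9 handles different initial laws. $\square$

## 7. Optimality

**Proof of Theorem 1(iii).** By the last bound in (3), $W(X_s,X_t)\lesssim(t-s)/\sqrt t$ for $s\le t$. This extends from smooth to Lipschitz $\rho$ by approximation. Together with (i), it gives the upper bound.

For the lower bound, note that $I$ determines $J$, because $S\in[R,R+1)$. So $X^R_{\lfloor Rt\rfloor}$ takes values in a set $\mathcal S$ with at most $3R/\vartheta$ points.

The law of $X_t$ has a nonzero absolutely continuous part, since the diffusion is nondegenerate near $x_0$. The $(\epsilon/R)$-neighbourhood of $\mathcal S$ has length at most $6\epsilon/\vartheta$. For a small fixed $\epsilon$, it therefore carries at most half of that part. Testing with $f=\operatorname{dist}(\cdot,\mathcal S)$ gives $W\ge c/R$.

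For the last assertion, we have $\varepsilon_R=\varepsilon/4$. Let $X^\varepsilon$ be the diffusion with $\rho(x)+\varepsilon x(1-x)$ in place of $\rho(x)$. The upper bound, whose constants are uniform in $\varepsilon$, gives $W(X^R_{\lfloor Rt\rfloor},X_t^\varepsilon)\le C/R$.

By the comparison theorem $X^\varepsilon\ge X$, and $D(s)=E[X_s^\varepsilon-X_s]$ satisfies
$$D'\ge-CD+\varepsilon E[X_s(1-X_s)].$$
So $D(t)\ge c\varepsilon$, and $W(X^R_{\lfloor Rt\rfloor},X_t)\ge c\varepsilon-C/R$. Combining this with $W\ge c/R$ finishes the proof. $\square$

**Proof of Proposition 2.** Write $m_R$ for $m$. Let $\varphi=\psi^{-1}$ and $y=\psi(x)$, so that $\frac12a(y)\varphi''(y)=-\kappa x(1-x)$. Taylor's formula and (8) give
$$R\,E_x[X_1^R-x]+\kappa x(1-x)=-\delta\,\varphi'(y)a(y)m_R'(y)+O(\delta).$$
The upper bound follows from (7).

Suppose that $\operatorname{err}(R)=O(R^{-1/2-\epsilon})$, where $0<\epsilon\le\frac12$. Then $m_R$, as a function of $p\in[\frac14,\frac34]$, has Lipschitz constant $O(R^{1/2-\epsilon})$. Let $\tau_R$ be the number of offspring. Wald's identity gives $(1-\kappa p)E\tau_R=R+m_R$. So for $R<R'\le R+1$, the same Lipschitz bound holds for
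$$H(p)=E\tau_{R'}-E\tau_R=\sum_{\substack{i,j\ge0\\R\le\vartheta i+j<R'}}\binom{i+j}ip^i(1-p)^j.$$

Fix an integer $K>1/(2\epsilon)$. If $\vartheta$ is Liouville, there are reduced fractions $r/q$, with $q$ arbitrarily large, such that $0<|\vartheta-r/q|<q^{-2K-2}$. Put $n=q^{2K}$ and $M=q^{K-1}$, and consider the points
$$(i,j)=(n+lq,\ n-lr),\qquad0\le l\le M.$$
Let $R$ be the least value of $\vartheta i+j$ at these points, and take $R'$ just above the greatest.

These points are the only terms of $H$. Indeed, any term has $i=O(n)$, and hence
$$|r(i-n)+q(j-n)|\le q\,|\vartheta-r/q|\,(Mq+|i-n|)=O(1/q).$$
For large $q$ this integer vanishes. So $(i,j)=(n+lq,n-lr)$ for an integer $l$. Since $\vartheta i+j$ is strictly monotone in $l$, we have $0\le l\le M$.

At these points $|i-j|\le2\sqrt n$ and $i+j\asymp n$. Stirling's formula gives $H(\frac12)\gtrsim M/\sqrt n$. On the other hand,
$$\int_0^1H(p)\,dp=\sum\frac1{i+j+1}\le\frac Mn.$$
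So $H$ drops to $H(\frac12)/2$ within distance $O(n^{-1/2})$ of $\frac12$. Its Lipschitz constant is therefore at least a constant times $M\asymp R^{1/2-1/(2K)}$. This contradicts the bound $O(R^{1/2-\epsilon})$. $\square$

## 8. Proof of Theorem 3

All estimates below are uniform in $x$. Put $p=\rho_R(x)$ and $\bar c=\bar c(p)$. Let $\tau$ be the number of offspring, $S$ their total cost, and $I_i$ the number of type $i$. Then $\tau\asymp R$ and $S-R=O(1)$ surely. Define
$$M_i=I_i-p_i\tau\quad(1\le i\le d),\qquad M_0=S-\bar c\,\tau.$$
The new proportion of type $i$ is $p_i+M_i/\tau$.

The $M_i$ are stopped centred random walks with bounded steps, so $\|M_i\|_3=O(\sqrt R)$ for $0\le i\le d$. Wald's identities give $EM_i=0$ and $\bar c\,E\tau=R+O(1)$, and for $i,j\ge1$,
$$EM_iM_j=p_i(\mathbf 1_{i=j}-p_j)E\tau,\qquad EM_iM_0=p_i(c_i-\bar c)E\tau.$$
Moreover,
$$\frac R\tau=\bar c+\frac{M_0-(S-R)}\tau,$$
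and so $\|R/\tau-\bar c\|_3=O(R^{-1/2})$. This identity and Hölder's inequality yield
$$\begin{aligned}R\,E\frac{M_i}\tau&=E\frac{M_iM_0}\tau+O(R^{-1/2})=p_i(c_i-\bar c)+O(R^{-1/2}),\\ R\,E\frac{M_iM_j}{\tau^2}&=\bar c\,p_i(\mathbf 1_{i=j}-p_j)+O(R^{-1/2}),\\ R\,E\Big|\frac{M_i}\tau\Big|^3&=O(R^{-1/2}).\end{aligned}$$
Since $R(p-x)\to\rho(x)$, Taylor's formula shows that $R\,E_x[f(X_1^R)-f(x)]\to\mathcal Gf(x)$ uniformly, for every polynomial $f$.

The operator $\mathcal G/\bar c(x)$ has the standard Wright–Fisher second-order part. Its drift is Lipschitz, its components sum to zero, and its $i$-th component is nonnegative on $\{x_i=0\}$. By [EK, Theorem 8.2.8], the closure of such an operator generates a Feller semigroup, with the polynomials as a core.

On a compact space, multiplying a Feller generator by a strictly positive continuous function gives a Feller generator with the same domain [D]. So the polynomials are also a core for $\mathcal G$. Convergence of the processes now follows from [EK, Theorems 1.6.5 and 4.2.6]. $\square$
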